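\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}^{\dagger}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\id}{id}

\title{Leading Terms of Conformal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manon's theorem that the Cox ring of the moduli
stack of quasi-parabolic $G$-bundles on a marked curve degenerates, for each
trivalent graph, to a ring of torus invariants built from the three-pointed
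projective line. We place this ring and the algebra of conformal blocks of a
maximally nodal curve inside one graded algebra. Schur's lemma then shows
that the former is the algebra of leading terms of the latter. No product of
conformal blocks has to be expanded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simple, simply connected complex group $G$, with Lie algebra $\g$ and
Borel subgroup $B=TU$. For a smooth projective curve $C$ with distinct points
$\vec p=(p_1,\dots,p_n)$, write $\MM_{C,\vec p}(G)$ for the stack of
$G$-bundles on $C$ with a reduction to $B$ at each $p_i$. By work of Laszlo
and Sorger \cite{LS}, \cite{S}, its line bundles $\LL(\vec\lambda,L)$ are
indexed by $n$ weights $\lambda_i$ and an integer $L$, the level. Its Cox
ring is
\begin{equation}
\Cox(\MM_{C,\vec p}(G))=\bigoplus_{\vec\lambda,L}
H^0(\MM_{C,\vec p}(G),\LL(\vec\lambda,L)).
\end{equation}

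The summands are spaces of conformal blocks. Such spaces are defined on every
stable marked curve, and their sum is an algebra $\VV_{C,\vec p}(G)$. When
$C$ is singular, $\Cox(\MM_{C,\vec p}(G))$ will mean this algebra, which is
the one treated in \cite{M1}. (Its summands are still the sections of the
$\LL(\vec\lambda,L)$ by \cite{BF}, but we do not need this.)

Let $\Gamma$ be a connected trivalent graph, possibly with loops and multiple
edges. Write $V(\Gamma)$ for its trivalent vertices and $E$ for its internal
edges, which we orient. Attach a copy of $\Cox(\MM_{0,3}(G))$, the Cox ring
for the three-pointed projective line, to each vertex. A homogeneous element
of the tensor product has a level at each vertex and a weight on each
half-edge. The torus $T_\Gamma=(T\times\C^*)^E$ acts as follows: if the ends
of an edge carry $(\alpha,L)$ and $(\beta,L')$, the factor of that edge acts
by the character $(\alpha-\beta^*,L-L')$. The invariants are thus spanned by
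the elements with equal levels and with dual weights across each internal
edge.

\begin{theorem}[Manon {\cite[Theorem 1.1]{M1}}]\label{main}
Let $(C,\vec p)$ be a stable $n$-marked curve of genus $g$, and let $\Gamma$
have $n$ leaves and first Betti number $g$. There is a flat degeneration,
preserving the grading by $(\vec\lambda,L)$,
\begin{equation}
\Cox(\MM_{C,\vec p}(G))\ \Rightarrow\ 
B_\Gamma:=\Big[\bigotimes_{v\in V(\Gamma)}\Cox(\MM_{0,3}(G))\Big]^{T_\Gamma}.
\end{equation}
\end{theorem}

Restricting to a submonoid of degrees gives the corresponding statements for
other parabolic types and for the section ring of a single line bundle. The
theorem is a first step in constructing toric degenerations of these rings,
in \cite{M1} for $SL_2(\C)$ and recently in \cite{Fei} for $SL_N(\C)$. Our
purpose is to give a simpler proof of it.

\subsection{Organization and methods}

As in \cite{M1}, the arrow in Theorem \ref{main} stands for two successive
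flat families. The first moves $(C,\vec p)$ to the stable curve
$(C_\Gamma,\vec p)$ obtained by gluing projective lines along $\Gamma$. The
second lies over the affine line.

\begin{proposition}\label{move}
The algebras of conformal blocks of any two stable $n$-marked curves of genus
$g$ are fibers of one flat family of graded algebras over a smooth,
irreducible affine variety.
\end{proposition}

\begin{proposition}\label{contract}
There is a flat family of graded algebras over $\C[t]$ with fiber
$\VV_{C_\Gamma,\vec p}(G)$ at every $t\neq0$ and fiber $B_\Gamma$ at $t=0$.
\end{proposition}

Theorem \ref{main} is the combination of these two statements. In Subsection
\ref{merge} we also merge the two families into one with an integral base.

Section \ref{sheaf} sets up the algebra and proves Proposition \ref{move}.
This part is formal and follows \cite{M1}. The simplification is in
Proposition \ref{contract}, where the work of the original proof lies. That
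proof transports a product of two blocks through the factorization
isomorphism. It decomposes $V(\alpha)\otimes V(\beta)$, lifts each
constituent to a map from a generalized Verma module, and descends to
integrable modules, in order to show that the product is triangular and to
identify its top term.

We replace all of this with the observation that the identity operator of
$V(\alpha)$ has the form
\[
\id_\alpha=v_\alpha\otimes v_\alpha^*+
(\text{terms of lower weight in the first factor}).
\]
Directly from the definitions, $\VV_{C_\Gamma,\vec p}(G)$ is the ring of
diagonal invariants in an algebra with an action of $G^E\times G^E$, and
$B_\Gamma$ is a ring of highest weight vectors in the same algebra. The
formula says that, up to a Weyl group element, the second ring consists of
the leading terms of the first. Compatibility with products is then
automatic. This argument occupies Section \ref{leading}.

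We quote three results on conformal blocks, all of which are also used in
\cite{M1}: propagation, local freeness, and the identification with sections
of line bundles on smooth curves. They are stated in Section \ref{sheaf}. We
do not invoke the factorization isomorphism, although the published proofs of
local freeness use it as a statement about vector spaces.

\subsection{The relationship with horospherical contraction}

Manon remarks in \cite[Section 3]{M1} that a modification of his computation
exhibits the degeneration as induced by Popov's horospherical contraction of
$G$ \cite{Po}. The closest earlier work is his sequel \cite{M2}. It
introduces algebras of extended conformal blocks and shows that they glue at
nodes by taking $G$-invariants. Our algebra $W$ plays the role of his
$W_{0,3}(G)$, and Lemma \ref{glue} is a form of that gluing statement.
Belkale and Gibney \cite{BG} give a geometric proof of a related
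decomposition for $SL_r(\C)$.

We define $W$ using currents that vanish at three points, which reduces the
gluing to taking invariants in two stages. These spaces were studied in
\cite{FL} and \cite{FKLMM}, and their finite dimensionality is known, see
\cite[Lemma 3.2]{Fe}. Lemma \ref{limit} could be deduced from Popov's
contraction. The direct proof below needs neither the Peter--Weyl
decomposition nor a description of the contracted product. The limit of
$\id_\alpha$ that it uses is familiar from the wonderful compactification
\cite{DP}. None of the results mentioned in this subsection is assumed.

\subsection{Notation}

The following symbols are used throughout.

\medskip
\begin{tabular}{ll}
$\theta$ & The highest root of $\g$.\\
$\Delta_L$ & The dominant weights $\lambda$ with $\lambda(\theta^\vee)\le L$.\\
$V(\lambda)$, $v_\lambda$ & An irreducible $G$-module and a fixed highest
weight vector.\\
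$\lambda^*$ & The highest weight of $V(\lambda)^*$.\\
$V(\vec\lambda)$, $v_{\vec\lambda}$ & The tensor products of the
$V(\lambda_i)$ and of the $v_{\lambda_i}$.\\
$\hat\g$ & The affine Lie algebra $\g((z))\oplus\C c$.\\
$\HH(\lambda,L)$ & The integrable $\hat\g$-module of highest weight
$\lambda\in\Delta_L$, level $L$.\\
$\HH_L$ & The vacuum module $\HH(0,L)$.\\
$\g[X]$ & The Lie algebra $\g\otimes\mathcal O(X)$ of currents on $X$.
\end{tabular}
\medskip

\noindent
We regard $V(\lambda)$ as the $\g$-submodule of $\HH(\lambda,L)$ generated by
the highest weight vector.

\section{Families of algebras of conformal blocks}\label{sheaf}

\subsection{Spaces of conformal blocks}

Let $C$ be a connected projective curve with at worst nodes, and let
$x_1,\dots,x_r$ be distinct smooth points, labelled by dominant weights
$\mu_i$. Choose $I\subset\{1,\dots,r\}$ such that $x_I=\{x_i:i\in I\}$ meets
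every component of $C$ and $\mu_i\in\Delta_L$ for $i\in I$. Set
\begin{equation}
M_I(\vec\mu,L)=\bigotimes_{i\in I}\HH(\mu_i,L)\otimes
\bigotimes_{i\notin I}V(\mu_i).
\end{equation}
Currents in $\g[C\setminus x_I]$ act on the first factors by Laurent
expansion and on the others by evaluation. This is a Lie algebra action by
the residue theorem. The choice of formal coordinates is immaterial, since
$\hat\g$ and its modules can be defined from the completed local rings. A
functional on $M_I$ is \emph{invariant} if it vanishes on
$\g[C\setminus x_I]M_I$. We use the following two theorems.

\begin{enumerate}
\item (Propagation; \cite[Proposition 2.3]{B}, \cite[Section 2.2]{K2}.) If
all $\mu_i$ lie in $\Delta_L$ and $I\subset J$, then restriction from $M_J$
to $M_I$ is a bijection on invariant functionals.

\item (Local freeness; \cite{TUY}, see also \cite[Section 6]{L},
\cite[Section 2.1]{Fak}.) Let $(C,\vec x)$ vary in a family of stable marked
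curves over a smooth affine variety $S$, with formal coordinates along the
sections $x_i$. Suppose that these sections meet every component of every
fiber, and take $I=\{1,\dots,r\}$. Then the coinvariants of
$M_I(\vec\mu,L)\otimes\mathcal O(S)$ under the currents of the family form a
finitely generated projective $\mathcal O(S)$-module, whose formation
commutes with passage to fibers.
\end{enumerate}

Given a stable curve $(C,\vec p)$ and $\vec\lambda\in\Delta_L^n$, add
auxiliary points $\vec q=(q_1,\dots,q_m)$ of weight $0$, at least one on each
component. The space of conformal blocks is
\begin{equation}\label{blocks}
\VV_{C,\vec p}(\vec\lambda,L)=
\big[(\HH_L^{\otimes m}\otimes V(\vec\lambda))^*\big]^{\g[C\setminus\vec q]}.
\end{equation}
By propagation we may equally well place $\HH(\lambda_i,L)$ at $p_i$. Since
$V(0)=\C$, propagation also identifies the spaces for two choices of $\vec q$
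with the space for their union.

\subsection{The product}

In a tensor product of two integrable highest weight modules, the product of
the highest weight vectors generates an irreducible module
\cite[Corollary 10.4]{Kac}. So there are unique module maps
\[
\delta:\HH(\mu+\nu,L+L')\to\HH(\mu,L)\otimes\HH(\nu,L'),\qquad
\delta:V(\mu+\nu)\to V(\mu)\otimes V(\nu)
\]
with $\delta(v_{\mu+\nu})=v_\mu\otimes v_\nu$. By uniqueness they are
coassociative and cocommutative, and the first restricts to the second.
Applying $\delta$ in each factor, we obtain a commutative algebra structure
\begin{equation}\label{product}
\phi\psi=(\phi\otimes\psi)\circ\delta
\end{equation}
on $\bigoplus_{\vec\mu,L}M_I(\vec\mu,L)^*$. Currents act on it by
derivations, because $\delta$ is equivariant. Hence the invariant functionals
form a subalgebra. The restriction maps in the propagation theorem respect
\eqref{product}, so the algebra
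\[
\VV_{C,\vec p}(G)=\bigoplus_{L\ge0,\ \vec\lambda\in\Delta_L^n}
\VV_{C,\vec p}(\vec\lambda,L)
\]
is independent of all the choices above.

\begin{proof}[Proof of Proposition \ref{move}]
Choose the same number $m$ of general auxiliary points on the two curves, at
least one on each component. The resulting $(n+m)$-marked curves have no
nontrivial automorphisms. Stable curves with this property have a fine moduli
space, which is smooth, irreducible and quasi-projective \cite{DM},
\cite{Kn}. Choose an affine open neighborhood $S$ of our two points, small
enough that every fiber $(C_s,\vec p)$ is stable, that $\vec q$ meets all of
its components, and that the conormal bundles of the sections are trivial.
The last condition provides formal coordinates.

Let $\mathcal A$ be the direct sum over $(\vec\lambda,L)$ of the modules of
invariant $\mathcal O(S)$-linear functionals, with integrable modules at all
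$n+m$ points. Formula \eqref{product} makes $\mathcal A$ a graded
$\mathcal O(S)$-algebra. By local freeness its graded pieces are finitely
generated and projective, and its fiber at $s$ is $\VV_{C_s,\vec p}(G)$.
\end{proof}

\subsection{Sections of line bundles}\label{sections}

Let $C$ be smooth, let $q$ be one auxiliary point, and let $Q$ be the affine
Grassmannian of $G$. The third result we quote is the following.

\begin{enumerate}\setcounter{enumi}{2}
\item (Uniformization; \cite{LS}, \cite{S}, following \cite[Section 7]{BL}.)
Pullback along the uniformization map $Q\times(G/B)^n\to\MM_{C,\vec p}(G)$
identifies the sections of $\LL(\vec\lambda,L)$ with the
$\g[C\setminus q]$-invariant sections of its pullback. By the Borel--Weil
theorem \cite[Chapter VIII]{K1}, the space of all sections of the pullback is
$(\HH_L\otimes V(\vec\lambda))^*$ if $L\ge0$ and the $\lambda_i$ are
dominant, and is zero otherwise.
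\end{enumerate}

The Borel--Weil isomorphism restricts a functional to the orbit of the
highest weight vector, so it takes \eqref{product} to the product of
sections. Therefore, as algebras,
\begin{equation}\label{cox}
\Cox(\MM_{C,\vec p}(G))=\bigoplus_{L\ge0,\ \vec\lambda\text{ dominant}}
\big[(\HH_L\otimes V(\vec\lambda))^*\big]^{\g[C\setminus q]}.
\end{equation}

The summands with some $\lambda_i\notin\Delta_L$ vanish, for the following
standard reason. Given a point of the stack, modifying the bundle and its
flag at $p_i$ defines a map from the affine flag variety, under which
$\LL(\vec\lambda,L)$ pulls back to the line bundle of weight $(\lambda_i,L)$.
This has degree $L-\lambda_i(\theta^\vee)<0$ on the Schubert line of the
affine simple root. So every section vanishes at every point, and is zero
because the stack is smooth. Thus
$\Cox(\MM_{C,\vec p}(G))=\VV_{C,\vec p}(G)$.

\section{Degeneration to leading terms}\label{leading}

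\subsection{Diagonal invariants}

Let $K$ be a connected semisimple group, and let $A$ be a commutative
$\C$-algebra on which $K\times K$ acts rationally by automorphisms. Write
$A^K$ for the invariants of the diagonal subgroup. Write $A^\circ$ for the
subalgebra spanned by the highest weight vectors whose weights have the form
$(\alpha,\alpha^*)$.

\begin{lemma}\label{limit}
There are a basis $b_i$ of $A^K$ and integers $d_i\ge0$ such that
$\RR=\bigoplus_i\C[t]\,t^{d_i}b_i$ is a subalgebra of $A^K[t]$ with
$\RR/t\RR\cong A^\circ$. The construction respects any grading of $A$
preserved by $K\times K$.
\end{lemma}

\begin{proof}
Let $h$ be the sum of the positive coroots of $K$, and grade the algebra $A$
by the eigenvalues of $(h,0)$. Decompose $A$ into isotypic components, with
multiplicity spaces $N_{\alpha\beta}$. By Schur's lemma,
\begin{equation}\label{schur}
A=\bigoplus_{\alpha,\beta}N_{\alpha\beta}\otimes V(\alpha)\otimes V(\beta)^*,
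\qquad
A^K=\bigoplus_\alpha N_{\alpha\alpha}\otimes\id_\alpha .
\end{equation}
Expanding in a weight basis of $V(\alpha)$ and its dual basis gives
\begin{equation}\label{top}
\id_\alpha=v_\alpha\otimes v_\alpha^*+(\text{terms of degree}<\alpha(h)).
\end{equation}
The isotypic components are graded subspaces, so the elements of $A^K$ of
degree at most $d$ form the space
$F_d=\bigoplus_{\alpha(h)\le d}N_{\alpha\alpha}\otimes\id_\alpha$. Put
$\RR=\bigoplus_{d\ge0}F_dt^d$. Bases of the $N_{\alpha\alpha}$ give the
required $b_i$, with $d_i=\alpha(h)$.

Since $A$ is a graded algebra, $\RR$ is a subalgebra of $A^K[t]$, and sending
$at^d$ to the degree $d$ component of $a$ is a homomorphism $\RR\to A$ with
kernel $t\RR$. By \eqref{top} its image is
$\bigoplus_\alpha N_{\alpha\alpha}\otimes v_\alpha\otimes v_\alpha^*$. Now
$v_\alpha^*$ is a lowest weight vector of $V(\alpha)^*$. If $w_0\in K$
represents the longest element of the Weyl group, the automorphism $(1,w_0)$
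of $A$ therefore carries this image onto $A^\circ$. Every step respects an
additional invariant grading.
\end{proof}

\begin{example}
Let $K=SL_2(\C)$ act on $A=\C[K]$ from both sides. Then $A^K$ is generated by
the trace, and the leading term of the trace is one diagonal matrix entry.
\end{example}

\subsection{The ambient algebra}

Mark three points on the affine line with coordinate $u$, and place $\HH_L$
at infinity, with $z=1/u$. Evaluation at the three points is a surjection
$\g[u]\to\g^3$, where $\g[u]=\g\otimes\C[u]$. Let $\mathfrak j$ be its
kernel, and put
\begin{equation}
W_L=(\HH_L/\mathfrak j\HH_L)^*,\qquad W=\bigoplus_{L\ge0}W_L .
\end{equation}
This is the subalgebra of $\mathfrak j$-invariants in $\bigoplus_L\HH_L^*$,
and $\g^3$ acts on it by derivations.

\begin{lemma}\label{finite}
Each $W_L$ is finite dimensional. Hence $G^3$ acts rationally on $W$ by
algebra automorphisms.
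\end{lemma}

\begin{proof}
Since $\hat\g=\g[u]\oplus z\g[[z]]\oplus\C c$, the vector $v_0$ generates
$\HH_L$ over $\g[u]$. So it generates $\HH_L/\mathfrak j\HH_L$ over $\g^3$.
By integrability, $X\otimes f$ is locally nilpotent on $\HH_L$ whenever
$f\in\C[u]$ and $X$ is a root vector. As $G$ acts on $\HH_L$, the same holds
for the $G$-conjugates of $X$, and these span $\g$. Thus $\g^3$ has a basis
$y_1,\dots,y_k$ acting locally nilpotently on $\HH_L/\mathfrak j\HH_L$. By
the Poincar\'e--Birkhoff--Witt theorem this space equals
$\C[y_1]\cdots\C[y_k]v_0$, so it is finite dimensional. The action of $\g^3$
integrates because $G$ is simply connected.
\end{proof}

Now form the algebra
\begin{equation}
W_\Gamma=\bigoplus_{L\ge0}\ \bigotimes_{v\in V(\Gamma)}W_L .
\end{equation}
It carries one action of $G$ for each half-edge at a trivalent vertex. Put
$K=G^E$. Sorting these half-edges into tails, heads and leaves, we get an
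action of $K\times K\times G^n$.

\begin{lemma}\label{glue}
There are isomorphisms of algebras
\[
\Cox(\MM_{0,3}(G))\cong W^{U^3},\qquad
\VV_{C_\Gamma,\vec p}(G)\cong\big(W_\Gamma^{U^n}\big)^K,
\]
which take the part of degree $(\vec\lambda,L)$ to the vectors of weight
$\vec\lambda$ and level $L$.
\end{lemma}

\begin{proof}
The curve $C_\Gamma$ is glued from copies of our marked line, one for each
vertex. Let $\vec q$ consist of their points at infinity. A current on
$C_\Gamma\setminus\vec q$ is an element of $\g[u]^{V(\Gamma)}$ whose values
agree at the two ends of each internal edge. So evaluation at the nodes and
at $\vec p$ gives an exact sequence
\[
0\to\mathfrak j^{V(\Gamma)}\to\g[C_\Gamma\setminus\vec q\,]
\to\g^E\oplus\g^n\to0 .
\]

For any dominant $\vec\lambda$, view a functional $\phi$ on
$\HH_L^{\otimes V(\Gamma)}\otimes V(\vec\lambda)$ as a linear map
$V(\vec\lambda)\to(\HH_L^{\otimes V(\Gamma)})^*$. The ideal
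$\mathfrak j^{V(\Gamma)}$ kills $V(\vec\lambda)$, so invariance under it says
that $\phi$ takes values in $W_L^{\otimes V(\Gamma)}$. Invariance under the
quotient then says that these values are fixed by the diagonal $K$ and that
$\phi$ is $G^n$-equivariant. Hence $\phi\mapsto\phi(v_{\vec\lambda})$ is a
bijection from the invariant functionals to the vectors of weight
$\vec\lambda$ and level $L$ in $(W_\Gamma^{U^n})^K$. It is multiplicative
because
$\delta(v_{\vec\lambda+\vec\mu})=v_{\vec\lambda}\otimes v_{\vec\mu}$.

For the graph with one vertex and three leaves, this and \eqref{cox} give the
first isomorphism. In particular, by Subsection \ref{sections}, all highest
weights of $W_L$ lie in $\Delta_L^3$. So for general $\Gamma$ only weights
$\vec\lambda\in\Delta_L^n$ occur, and \eqref{blocks} gives the second
isomorphism.
\end{proof}

\subsection{Proof of Proposition \ref{contract}}

Apply Lemma \ref{limit} to $A=W_\Gamma^{U^n}$, graded by $(\vec\lambda,L)$.
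The algebra $\RR$ is free over $\C[t]$. Its fiber at any $t\ne0$ is $A^K$,
which is $\VV_{C_\Gamma,\vec p}(G)$ by Lemma \ref{glue}.

The highest weight vectors for $K\times K$ in $A$ span
$\bigoplus_L\bigotimes_v W_L^{U^3}$. By Lemma \ref{glue} again, this is the
part of $\bigotimes_v\Cox(\MM_{0,3}(G))$ in which all levels are equal. The
subalgebra $A^\circ$ is cut out by requiring dual weights at the two ends of
each internal edge. So the fiber at $t=0$ is $A^\circ=B_\Gamma$. This proves
Proposition \ref{contract}, and with it Theorem \ref{main}. \qed

\begin{remark}
In this situation $N_{\alpha\alpha}$ is a sum of tensor products of
three-point blocks. The second formula in \eqref{schur} is therefore the
factorization rule for $C_\Gamma$.
\end{remark}

\subsection{A single family}\label{merge}

The two families can be merged if the base is not required to be of finite
type. Let $\mathcal A$ be the family of Proposition \ref{move}, with $C$ over
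$s_1$ and $C_\Gamma$ over $s_0$. Localize it to the semilocal ring $O$ of $S$
at these two points. By the Chinese remainder theorem and Nakayama's lemma,
the homogeneous basis $b_i$ of Lemma \ref{limit} lifts to a homogeneous
$O$-basis $\tilde b_i$ of $\mathcal A$. Set
\[
D=\{f\in O[t,t^{-1}]: f(s_0)\in\C[t]\},\qquad
\mathcal B=\{a\in\mathcal A[t,t^{-1}]: a(s_0)\in\RR\}.
\]
Then $D$ is a domain, and $\mathcal B$ is a graded $D$-algebra, free on the
elements $t^{d_i}\tilde b_i$. Evaluating this basis shows that the fiber of
$\mathcal B$ at $(s,t)=(s_1,1)$ is $\Cox(\MM_{C,\vec p}(G))$, and that its
fiber at $(s_0,0)$ is $B_\Gamma$.

\end{document}
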